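\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}
\newcommand{\btau}{\bar{\tau}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{On the singular continuous spectrum of Lorenz flows at the onset of chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At the accumulation points of their cascades of homoclinic bifurcations,
contracting Lorenz flows have attractors which are neither periodic nor
chaotic. Pikovsky, Zaks, Feudel and Kurths predicted in 1995 that the power
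spectra of these attractors are singular continuous. We prove this for the
geometric model, for every critical exponent and every bounded combinatorial
type, in both the symmetric and the rotational scenario. Moreover, we show
that the spectrum is fractal: off a discrete set of frequencies, its Hausdorff
dimension is locally bounded away from $0$ and from $1$.
\end{abstract}

\tableofcontents

\section{Introduction}

In 1981 Arneodo, Coullet and Tresser \cite{ACT} observed that a flow with the
geometry of the Lorenz model has a route to chaos of its own when the weak
contraction at the saddle prevails over the expansion. The two separatrices
form a cascade of longer and longer homoclinic loops, and stable periodic
orbits are glued to one another along the way. Lyubimov and Zaks \cite{LZ}
found this cascade in models of convection. Gambaudo, Procaccia, Thomae and
Tresser \cite{GPTT} showed that, once the symmetry is broken, the boundary of
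chaos also contains flows whose return map has the combinatorics of an
irrational rotation. The corresponding geometric model, nowadays called the
contracting Lorenz flow, was studied by Rovella \cite{Ro}.

In 1995 Pikovsky, Zaks, Feudel and Kurths \cite{PZFK} computed power spectra
at the accumulation points of such cascades; see also \cite{ZPK}. They found
neither the lines of a regular motion nor the spectral density of a chaotic
one, and concluded that an autonomous dissipative system can have a singular
continuous, fractal spectrum. They proposed two mechanisms. In the first, the
order in which a trajectory visits the two wings of the attractor is the
Thue--Morse sequence. In the second, the return map has discrete spectrum, and
the spectral lines are destroyed by the logarithmic divergence of the return
time near the saddle.

To our knowledge this prediction has not been proved. The Thue--Morse sequence
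is known to have singular continuous spectrum \cite{Ka}, but this is a
statement about the return map, and spectral type is not preserved by a change
of time. For flows, the closest results concern area-preserving dynamics on
surfaces. Kochergin \cite{Ko} proved absence of mixing over rotations under a
roof with a symmetric logarithmic singularity. For almost every rotation,
Fr\k{a}czek and Lema\'nczyk \cite{FL} proved that these flows have singular
continuous spectrum. Chaika, Fr\k{a}czek, Kanigowski and Ulcigrai \cite{CFKU}
extended the singularity to symmetric interval exchanges, and a general weak
mixing theorem for logarithmic roofs over interval exchanges is given in
\cite{KOZ}. These results do not cover the Lorenz flow. Its return map is
either a two-point extension of an adding machine, which need not be rigid, or
a circle map with a critical point. In the latter case the conjugacy with the
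rotation is not smooth, so the roof is no longer differentiable in the
linearizing coordinate.

In this paper we prove the prediction for the geometric model, with both
mechanisms and for all combinatorics of bounded type (Theorem \ref{main}). The
flow is weakly mixing, its spectrum is purely singular, and no nonconstant
observable has an autocorrelation function decaying to zero. We also bound the
Hausdorff dimension of the spectrum from both sides. The lower bound
distinguishes the two mechanisms. For observables which are odd under the
symmetry it stays positive at low frequency, whereas for those which see only
the return times the dimension tends to zero with the frequency.

In Section 2 we reduce the flow to a special flow over a rotation of a compact
group and isolate the properties of the roof which survive the conjugacy. In
Section 3 we derive the spectral results from these properties alone. The
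lower bound on the dimension comes from twisted ergodic sums, as in \cite{BS}.
We estimate them by a cancellation argument in the spirit of Dolgopyat
\cite{D}, in which the saddle supplies the oscillating phase at every scale.
The idea of deducing singularity from exponential tails of the return times is
due to \cite{FL}, \cite{CFKU}. We need a version of it with signs and with a
rate, and the rate yields the upper bound on the dimension.

We stress that we work with the geometric model. We do not verify its
hypotheses for the polynomial equations integrated in \cite{PZFK}, and we do
not treat unbounded combinatorics or asymmetric infinitely renormalizable maps
other than circle maps.

\section{Return maps of contracting Lorenz flows}

\textbf{Notations:} The letters $K$ and $c$ stand for large and small positive
constants which may change from line to line. We write $A\approx B$ when
$cB\le A\le KB$. Dimension always means Hausdorff dimension, and a measure is
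\emph{carried} by a set if the complement of the set is null.

\subsection{The model}

Let $(X^t)$ be a smooth flow in $\R^3$ with a saddle whose eigenvalues satisfy
\[
\lambda_{ss}<\lambda_s<0<\lambda_u,\qquad \nu:=-\lambda_s/\lambda_u>1 .
\]
We call it a \emph{contracting Lorenz flow} if it has a cross-section with
coordinates $(s,z)\in I\times[-1,1]$, where $I=[s_-,s_+]$ and $s_-<0<s_+$,
with the following properties. The segment $s=0$ lies in the stable manifold
of the saddle. Every other point returns to the section for the first time at
a time $T(s)$, at the point $P(s,z)=(f(s),g(s,z))$. Moreover:
\begin{itemize}
\item[(L1)] $\sup|\partial_z g|<1$;
\item[(L2)] $f(s)=f_\pm(|s|^\nu)$ for $\pm s>0$, where $f_\pm$ are $C^3$
diffeomorphisms of compact intervals, and $f$ has negative Schwarzian
derivative;
\item[(L3)] $T$ is $C^1$ off $0$, $\inf T>0$, and
$T'(s)=-\frac{1}{\lambda_u s}+O(|s|^{\alpha-1})$ for some $\alpha\in(0,1]$.
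\end{itemize}
We consider two classes of such flows.
\begin{itemize}
\item[(S)] \emph{Symmetric flows.} The interval $I$ is symmetric, $f$ is odd,
$T$ is even, and the unimodal map $F(s):=f_+(|s|^\nu)$ is infinitely
renormalizable of bounded type. If $\Lambda$ is the Cantor attractor of $F$,
we set $\Lambda_f:=\Lambda\cup(-\Lambda)$.
\item[(R)] \emph{Rotational flows.} Both branches of $f$ are increasing,
$f(0^\pm)=s_\mp$ and $f(s_-)=f(s_+)$. After identifying $s_-$ with $s_+$, the
map $f$ is a circle homeomorphism, and we require its rotation number to be
irrational of bounded type. We set $\Lambda_f:=I$.
\end{itemize}
The accumulation of homoclinic doublings belongs to (S), and the golden mean
scenario belongs to (R); see the examples at the end of the paper.

We shall see that $f$ has exactly one invariant probability $m_f$ on
$\Lambda_f\setminus\{0\}$, that $f$ is invertible on a set of full measure, and
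that $T$ is integrable. By (L1), for almost every $s$ the points
$P^n(f^{-n}s,z)$ converge to a limit $(s,Y(s))$ independent of $z$. The graph
of $Y$ carries the only $P$-invariant lift of $m_f$. Its suspension is an
invariant probability $\mu$ for the flow, and $(X^t,\mu)$ is isomorphic to the
special flow over $(f,m_f)$ under $T$.

For $\varphi\in L^2(\mu)$, the \emph{autocorrelation} $C_\varphi$ and the
\emph{power spectrum} $\sigma_\varphi$ are defined by
\[
C_\varphi(t):=\int\varphi\circ X^t\;\overline{\varphi}\,d\mu
=\int_\R e^{i\omega t}\,d\sigma_\varphi(\omega).
\]
In class (S) the involution $s\mapsto-s$ of the special flow splits $L^2(\mu)$
into even and odd observables. In class (R) we call every observable even.

\begin{theorem}\label{main}
Consider a contracting Lorenz flow of class (S) or (R), and let $\sigma$ be its
maximal spectral type on the observables of zero mean.
\begin{itemize}
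\item[(i)] The measure $\sigma$ is continuous and singular. If $\varphi\ne0$,
then $C_\varphi(t)$ does not tend to $0$ as $t\to\infty$. In particular the
flow is weakly mixing and not mixing.
\item[(ii)] For every compact $J\subset\R\setminus\{0\}$ there is $\delta>0$
such that $\sigma$ vanishes on all Borel subsets of $J$ of dimension less than
$\delta$.
\item[(iii)] There is a closed discrete set $Z\subset\R$ such that, for every
compact $J\subset\R\setminus Z$, the restriction of $\sigma$ to $J$ is carried
by a set of dimension less than $1$.
\item[(iv)] For the maximal spectral type of the odd observables, (ii) holds
for every compact $J\subset\R$. For that of the even observables of zero mean,
the restriction to $[-r,r]$ is nonzero and, for small $r>0$, is carried by a
set of dimension at most $Kr^2\log(1/r)$.
\end{itemize}
\end{theorem}

\subsection{Reduction to a special flow}

The base of our special flows is a rotation $x\mapsto x+a$ of a compact group
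$G$ with Haar probability $m$ and invariant distance $\|x-y\|$. It is of one of
two kinds.
\begin{itemize}
\item $G=\R/\Z$ and $a$ is irrational of bounded type. We denote by
$p_0=1,p_1,\dots$ the denominators of its convergents.
\item $G=\varprojlim\Z/p_n\Z$ and $a=1$, where $p_0=1$ and the ratios
$p_{n+1}/p_n\ge2$ are bounded integers. Here $\|x\|=1/p_n$ if $n$ is the
largest index with $x\equiv0\bmod p_n$.
\end{itemize}
In both cases $p_n\le p_{n+1}\le Kp_n$, $p_{n+2}\ge2p_n$ and
$\|p_na\|\le1/p_n$, and the following elementary facts hold.
\begin{itemize}
\item[(G1)] $\|ja\|\ge c/|j|$ for $j\neq0$, and the balls satisfy
$m(B(x,r))\approx r$ for $0<r\le1$.
\item[(G2)] For each $n$ there is a partition of $G$ into sets $A_j$,
$0\le j<p_n$, with $m(A_j)=1/p_n$ and $\|y-ja\|\le2/p_n$ for $y\in A_j$.
\item[(G3)] Consequently, an orbit segment of length $N$ meets every ball of
radius $K/N$, and has at most $K(1+Nr)$ points in any ball of radius $r$.
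\end{itemize}
We put $G_0:=G\setminus\Z a$ and $r_N(x):=\min_{0\le j<N}\|x+ja\|$. Then
\begin{equation}\label{rN}
r_N\le K/N,\qquad m\{r_N<\rho\}\le KN\rho .
\end{equation}

Let $\tau:G\setminus\{0\}\to[\tau_0,\infty)$, with $\tau_0>0$, and
$\eps:G\setminus\{0\}\to\{\pm1\}$. For $j\in\Z$ we denote by $\tau_j$ the
additive cocycle generated by $\tau$, so that
$\tau_j(x)=\sum_{0\le i<j}\tau(x+ia)$ for $j\ge0$, and by $\eps_j$ the
multiplicative cocycle generated by $\eps$.

\medskip
\noindent\textbf{Assumptions on the roof and on the sign}

\medskip
\noindent\emph{Assumption A.} There are $c_*,\beta\in(0,1)$ such that, whenever
$r_N(x)>0$ and $\|x-y\|\le c_*r_N(x)$, we have $\eps(x+ja)=\eps(y+ja)$ for
$0\le j<N$ and
\[
|\tau_N(x)-\tau_N(y)|\le K\big(\|x-y\|/r_N(x)\big)^\beta .
\]

\noindent\emph{Assumption B.} For all $x,y\ne0$ we have
$|\tau(x)-\tau(y)|\le K\big(1+\big|\log(\|x\|/\|y\|)\big|\big)$.

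\medskip
\noindent\emph{Assumption C.} For every $\eta>0$ there is $c(\eta)>0$ such
that, for all small $r$, there are $x,y$ with
$c(\eta)r\le\|x\|,\|y\|\le r$, with $\eps(x)=\eps(y)$, and with
$c(\eta)\le|\tau(x)-\tau(y)|\le\eta$.

\medskip
\noindent\emph{Assumption D.} There are integers $N_n$ with
$p_n\le N_n\le Kp_n$, $\|N_na\|\le1/p_n$ and $|\int\eps_{N_n}\,dm|\ge c$.

\medskip
\noindent\emph{Assumption E} (for odd observables only). For all small $r$
there are $x,y$ with $cr\le\|x\|,\|y\|\le r$ and $\eps(x)\ne\eps(y)$.

\medskip
By Assumption B, $\btau:=\int\tau\,dm$ is finite. Let $\HH_\eps$ be the Hilbert
space of functions on $G\times\R$ such that
\[
\varphi(x,t+\tau(x))=\eps(x)\varphi(x+a,t),\qquad
\|\varphi\|^2:=\frac1{\btau}\int_G\int_0^{\tau(x)}|\varphi|^2\,dt\,dm<\infty ,
\]
with the unitary group $U_t\varphi(x,u):=\varphi(x,u+t)$. For $\eps\equiv1$
this is the Koopman group of the special flow under $\tau$, and we write
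$\HH_1$.

\begin{proposition}\label{red}
For a flow of class (S) or (R), the Koopman group on even observables is
unitarily equivalent to $U_t$ on $\HH_1$, for a pair $(\tau,1)$ satisfying
Assumptions A--D. In class (S), the Koopman group on odd observables is
unitarily equivalent to $U_t$ on $\HH_\eps$, for a pair $(\tau,\eps)$
satisfying Assumptions A--E.
\end{proposition}

If $(\tau,\eps)$ satisfies Assumptions A--C, so does $(\tau,1)$, and for the
latter pair Assumption D holds with $N_n=p_n$. We prove the proposition
separately for the two classes.

\subsubsection{The symmetric case}

Let $p_n$ be the periods of renormalization of $F$ and let $G$ be the
corresponding adding machine. For $j\in\Z/p_n\Z$ let $I_n^j$ be the convex hull
of $\{F^i(0):i\ge1,\ i\equiv j\}$. We use the following classical facts; see
\cite{Su}, \cite{BL} and \cite[Chapters III and VI.2]{MS}.
\begin{itemize}
\item The intervals $I_n^j$ of a given level $n$ are pairwise disjoint. The
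endpoints of $I_n^0$ are $F^{p_n}(0)$ and $F^{2p_n}(0)$, and they have opposite
signs.
\item There is a homeomorphism $h:G\to\Lambda$ with $h(0)=0$ and
$h(x+1)=F(h(x))$, which maps the class $j\bmod p_n$ onto $\Lambda\cap I_n^j$.
\item (Real bounds.) There is $c_1>0$ such that every interval of level $n+1$
in $I_n^j$, and every gap between them, has length at least $c_1|I_n^j|$.
\end{itemize}
Put $\theta:=1-c_1$. The intervals of level $n+k$ in $I_n^j$ have total length
at most $\theta^k|I_n^j|$, and each has length at least $c_1^k|I_n^j|$.
Moreover, every interval of level $l+1$ in $I_l^0$, other than $I_{l+1}^0$, is
at distance at least $c_1|I_l^0|$ from $0$. In particular
\begin{equation}\label{size}
|h(x)|\approx|I_l^0|\qquad\text{when }\|x\|=1/p_l .
\end{equation}

Set $\tau:=T\circ h$ and $\eps:=\sgn h$. Since $f(s)=\sgn(s)F(s)$, the map
$(x,e)\mapsto e\,h(x)$ takes the skew product
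\begin{equation}\label{skew}
(x,e)\mapsto(x+1,e\,\eps(x))\qquad\text{on }G_0\times\{\pm1\}
\end{equation}
to $f$. This map is injective: $e\,h(x)=e'h(x')$ implies $F(h(x))=F(h(x'))$,
hence $x=x'$ and $e=e'$. We let $m_f$ be the image of the product of $m$ with
the uniform measure on $\{\pm1\}$; its uniqueness is proved in Remark
\ref{unique}. The even and odd observables are then identified with $\HH_1$ and
$\HH_\eps$. It remains to check the assumptions.

\emph{Assumption A.} Take $c_*=1/2$. Let $r_N(x)=1/p_l$ and $\|x-y\|=1/p_n$
with $n>l$. The points $x+j$, $0\le j<N$, avoid the class $0\bmod p_{l+1}$, so
they lie in distinct nonzero classes modulo $p_{l+1}$. The points $h(x+j)$ and
$h(y+j)$ belong to one interval of level $n$, so they have the same sign. As
$|T'(s)|\le K/|s|$,
\[
|\tau_N(x)-\tau_N(y)|\le K\theta^{n-l-1}\sum_{j\ne0}
\frac{|I_{l+1}^j|}{\dist(I_{l+1}^j,0)} .
\]
For $k\le l$, the intervals contained in $I_k^0\setminus I_{k+1}^0$ contribute
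at most $\theta^{l+1-k}/c_1$ to the sum, which is therefore bounded. Since the
ratios $p_{i+1}/p_i$ are bounded, $\theta^{n-l}\le(p_l/p_n)^\beta$ for some
$\beta\in(0,1)$.

\emph{Assumption B.} This follows from \eqref{size}, from
$T(s)=-\lambda_u^{-1}\log|s|+O(1)$, and from
$c_1^k\le|I^0_{l+k}|/|I^0_l|\le1$.

\emph{Assumptions C and E.} Choose $l$ with $1/p_l\le r<1/p_{l-1}$. Let $h(x)$
and $h(y)$ be the endpoints of an interval of level $l+k$ contained in
$I_{l+1}^{p_l}$. Then $\|x\|=\|y\|=1/p_l$ and $\eps(x)=\eps(y)$. For small $r$,
(L3) gives $c\,c_1^k\le|\tau(x)-\tau(y)|\le K\theta^k$. Choosing $k$ in terms of
$\eta$ proves C. For E, take $x=p_l$ and $y=2p_l$.

\emph{Assumption D.} Let $q=p_{n+1}/p_n$. The function $\eps$ is constant on
every nonzero class modulo $p_n$ or modulo $p_{n+1}$. Let $e_i$ be its value on
the class $ip_n\bmod p_{n+1}$, for $0<i<q$, and let $\bar e$ be its mean on the
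class $0\bmod p_{n+1}$. An orbit segment of length $kp_n$ visits each class
modulo $p_n$ exactly $k$ times, so the nonzero classes contribute a constant
sign to $\eps_{kp_n}$. For $k=q$ the segment visits each class
$ip_n\bmod p_{n+1}$ once. For $k=q-1$ it omits one of them, and the omitted
index $i$ is uniformly distributed. Hence
\[
\Big|\int\eps_{qp_n}\,dm\Big|=|\bar e|,\qquad
\Big|\int\eps_{(q-1)p_n}\,dm\Big|=\frac1q\Big|1+\bar e\sum_{i=1}^{q-1}e_i\Big| .
\]
One of these two numbers is at least $1/(2q)$, and we choose $N_n$ accordingly.

\subsubsection{The rotational case}

We regard $I$ as a circle. On it $f'(s)\approx\dist(s,0)^{\nu-1}$, and $f$ is
smooth except at $0$ and at $f(0)=s_\pm$. Let $a$ be the rotation number and
let $\pi:I\to G=\R/\Z$ be the Poincar\'e semiconjugacy, with $\pi(0)=0$. The
next lemma is a version of the theorem of Herman and \'Swi\k{a}tek \cite{Sw}.
We include the proof because $f$ may have a break point.

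\begin{lemma}\label{qs}
The map $\pi$ is a homeomorphism, and $h:=\pi^{-1}$ maps adjacent arcs of equal
length to arcs of comparable lengths.
\end{lemma}

\begin{proof}
For consecutive arcs $L,M,R$ of $I$ put
\[
\mathrm{Cr}(L,M,R):=\frac{|L|\,|R|}{|L\cup M|\,|M\cup R|}.
\]
The mean slope of $f$ on an arc is comparable to the supremum of $f'$ on it.
Hence $f$ multiplies $\mathrm{Cr}$ by at most $K$. If $L\cup M\cup R$ contains
neither $0$ nor $f(0)$, then $f$ does not increase $\mathrm{Cr}$, because its
Schwarzian derivative is negative.

For an arc $W\subset G$ write $\ell(W):=|\pi^{-1}W|$. Let $W$ be short and
divide $G$ into $q=\lfloor1/(2|W|)\rfloor$ equal arcs. Let $M$ be the one with
least $\ell$, and let $L,R$ be its neighbours. Their preimages under $\pi$ have
$\mathrm{Cr}\ge1/4$. By (G3), $W+na\subset M$ for some $0\le n\le Kq$, and at
most $K$ of the arcs $(L\cup M\cup R)-ja$, $1\le j\le n$, contain $0$ or $a$.
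So the preimages of $L-na$, $M-na$, $R-na$ have $\mathrm{Cr}\ge c$, and
\[
\min\{\ell(L-na),\ell(R-na)\}\ge c\,\ell(M-na)\ge c\,\ell(W).
\]
Since $2/q\le5|W|$, we have proved:
\begin{equation}\label{five}
\text{both arcs of length $5|W|$ adjacent to $W$ have $\ell\ge c\,\ell(W)$.}
\end{equation}
Shrinking $W$ to a point shows that points have $\ell=0$, so $\pi$ is
injective.

Now let $W,W'$ be short adjacent arcs of equal length, and cut each into ten
equal pieces. Some piece of $W$ has $\ell\ge\ell(W)/10$. By \eqref{five}, one of
the next five pieces in the direction of $W'$ has at least $c/5$ times that
value. After at most ten such steps we reach a piece of $W'$, so
$\ell(W')\ge c\,\ell(W)$. For arcs which are not short the claim follows by
compactness.
\end{proof}

By repeated bisection, Lemma \ref{qs} gives $\beta\in(0,1)$ such that
\begin{equation}\label{power}
c\Big(\frac{|W|}{|W'|}\Big)^{K}\le\frac{|h(W)|}{|h(W')|}
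\le K\Big(\frac{|W|}{|W'|}\Big)^{\beta}\qquad\text{for arcs }W\subset W'.
\end{equation}
The only invariant probability of $f$ is $m_f=h_*m$.

We may assume that $T(s_-)=T(s_+)$. Suppose for instance that $T(s_-)<T(s_+)$.
Take a smooth $b\ge0$ on $[s_-,s_+]$, supported close to $s_-$, with
$b(s_-)=\max b=T(s_+)-T(s_-)$, and replace $T$ by $T+b-b\circ f$. The function
$b\circ f$ is supported close to $0$, where $T$ is large. So the new roof
satisfies (L3), has equal values at $s_\pm$, and defines an isomorphic special
flow.

Set $\tau:=T\circ h$. Assumption B follows from (L3), Lemma \ref{qs} and
\eqref{power}. For Assumption C take $x=r/2$ and $y=(1+\eta')r/2$. For small
$r$ and $\eta'$, the quantity
$|\tau(x)-\tau(y)|\approx|h([x,y])|/|h([0,x])|$ lies between $c(\eta')^K$ and
$K(\eta')^\beta$, and it suffices to choose $\eta'$ in terms of $\eta$.

To prove Assumption A, let $\rho=r_N(x)$ and $\|x-y\|\le\rho/4$, and put
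$\Delta=(\|x-y\|/\rho)^\beta$. Consider the arcs
\[
W_j=h([x,y]+ja),\qquad V_j'=h(B(x+ja,\rho/2)),\qquad V_j=h(B(x+ja,\rho)).
\]
By \eqref{power}, $|W_j|\le K\Delta|V_j'|$. By Lemma \ref{qs}, for $0\le j<N$
the distances of the points of $V_j'$ from $0$ are comparable to each other and
are at least $c|V_j'|$. In particular $|\tau(x)-\tau(y)|\le K\Delta$, which
disposes of the term $j=0$.

For the remaining terms we compare $T$ with $\log f'$. By (L2),
$f''/f'=(\nu-1)/s+O(1)$, so that
\[
T=-\frac{\log f'}{(\nu-1)\lambda_u}+T^\flat,\qquad
|(T^\flat)'(s)|\le K|s|^{\alpha-1}.
\]
For $1\le j\le N$ the arc $V_j$ does not contain $f(0)$. By \eqref{rN} and
(G3), the arcs $V_j'$, $0\le j<N$, have bounded overlap. Hence the oscillations
of $T^\flat$ on $W_1,\dots,W_{N-1}$ add up to at most
\[
K\Delta\sum_{j=1}^{N-1}\int_{V_j'}|s|^{\alpha-1}\,ds\le K\Delta .
\]
Finally, $f^{N-1}:V_1\to V_N$ is a diffeomorphism whose inverse $\Psi$ has
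nonnegative Schwarzian derivative. This means that $y=\Psi''/\Psi'$ satisfies
$y'\ge y^2/2$, which gives the Koebe inequality
$|\Psi''/\Psi'|\le2/\dist(\cdot,\partial V_N)$. So the oscillation of
$\log(f^{N-1})'$ on $W_1$ is at most
$2|W_N|/\dist(W_N,\partial V_N)\le K\Delta$. This proves Assumption A with
$c_*=1/4$, and completes the proof of Proposition \ref{red}.

\section{The spectrum of the flow}

Throughout this section $(\tau,\eps)$ satisfies Assumptions A--D. It is enough
to study the \emph{test observables}
\[
\varphi(x,t)=\sum_{j\in\Z}\eps_j(x)\,\chi(x+ja)\,w(t-\tau_j(x)),
\]
where $\chi$ is a character of $G$ and $w$ runs over a countable dense subset
of $C_c^\infty(0,\tau_0)$. Indeed, $\varphi(x,t)=\chi(x)w(t)$ for
$0\le t<\tau(x)$. So an element of $\HH_\eps$ orthogonal to all test
observables vanishes on $G\times(0,\tau_0)$, and one orthogonal to all their
translates is zero. Therefore a Borel set is null for the maximal spectral type
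of $\HH_\eps$ if and only if it is null for each of the countably many measures
$\sigma_\varphi$. We always write $\zeta:=\chi(a)$.

\subsection{Twisted sums}

For $|\zeta|=1$, $\omega\in\R$ and $x\in G_0$ we set
\[
u_j(x):=\zeta^j\eps_j(x)e^{-i\omega\tau_j(x)},\qquad
S_N(x):=\sum_{j=0}^{N-1}u_j(x),
\]
so that
\begin{equation}\label{split}
S_{n+n'}(x)=S_n(x)+u_n(x)S_{n'}(x+na).
\end{equation}

\begin{proposition}\label{twist}
Let $J\subset\R$ be compact, and suppose that $0\notin J$ or that Assumption E
holds. There are $A,\delta>0$ such that $|S_N(x)|\le AN^{1-\delta}$ for all
$N\ge1$, $x\in G_0$, $\omega\in J$ and $|\zeta|=1$.
\end{proposition}

\begin{proof}
We argue by induction on $N$, and fix $A$ and $\delta\le\beta/2$ at the end.
The other constants may depend on $J$, but not on $A$, $\delta$, $\omega$ or
$\zeta$.

\emph{First part: regularity.} Suppose that the bound holds for all lengths up
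to $\ell$. We claim that, for $x,y\in G_0$ with $\|x-y\|\le c_*r_\ell(x)$,
\begin{equation}\label{reg}
|S_\ell(x)-S_\ell(y)|\le K\big(\|x-y\|/r_\ell(x)\big)^\beta A\ell^{1-\delta}.
\end{equation}
For an interval of integers $W=[j,j+n)\subset[0,\ell)$ put
\[
E(W):=|S_n(x+ja)-S_n(y+ja)|,\qquad \rho(W):=r_n(x+ja).
\]
Then $E$ vanishes on singletons. If $W$ is cut into two intervals $W'$ and
$W''$, then \eqref{split} and Assumption A give
\[
E(W)\le E(W')+E(W'')+K\big(\|x-y\|/\rho(W)\big)^\beta A|W|^{1-\delta}.
\]
Bisect $[0,\ell)$ repeatedly. At generation $k$ we cut at most $2^k$ disjoint
intervals, each of length at most $2\ell/2^k$. Let $\rho_i$ be the $i$-th
smallest of their values $\rho(W)$. By (G3) and \eqref{rN},
$i\le K(1+\ell\rho_i)\le K\rho_i/r_\ell(x)$. Therefore
$\sum_i\rho_i^{-\beta}\le Kr_\ell(x)^{-\beta}2^{k(1-\beta)}$, and generation $k$
contributes at most $K2^{-k(\beta-\delta)}$ times the right-hand side of
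\eqref{reg}. Summing over $k$ proves the claim.

\emph{Second part: cancellation at the saddle.} There is $c_0\in(0,1)$ such
that, for all small $r$ and all $\omega\in J$, one can find $x,y$ with
\begin{equation}\label{phase}
c_0r\le\|x\|,\|y\|\le r,\qquad|u_1(x)-u_1(y)|\ge c_0 .
\end{equation}
For $\omega$ bounded away from $0$ this follows from Assumption C with
$\eta=1/(1+\max_J|\omega|)$. For $\omega$ close to $0$ it follows from
Assumptions E and B.

Suppose again that the bound holds for lengths up to $\ell$. Put
$M=A\ell^{1-\delta}$ and $r=\eta/\ell$, where $\eta$ is a small constant. For
$z\in B(0,2r)\cap G_0$ let
\[
b_-(z):=\frac{S_\ell(z-\ell a)}{u_\ell(z-\ell a)},\qquad b_+(z):=S_\ell(z+a).
\]
Then $|b_\pm|\le M$ and, by \eqref{split},
\[
|S_{2\ell+1}(z-\ell a)|=|b_-(z)+1+u_1(z)b_+(z)| .
\]
By (G1), both $r_\ell(z-\ell a)$ and $r_\ell(z+a)$ are at least $c/\ell$ when
$\eta$ is small. So, by \eqref{reg} and Assumption A, the functions $b_\pm$
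differ from constants $b_\pm^0$, with $|b^0_\pm|\le M$, by at most
$K\eta^\beta M$.

Let $x,y$ satisfy \eqref{phase} and put $\kappa=c_0^2/64$. We claim that
\[
|b_-^0+ub_+^0|\le(2-\kappa)M\quad\text{for }u=u_1(x)\text{ or for }u=u_1(y).
\]
Otherwise $|b_+^0|>M/2$, and the parallelogram law gives
$|b_-^0-ub_+^0|\le2\sqrt\kappa\,M$ for both values of $u$. Then
$|u_1(x)-u_1(y)|<8\sqrt\kappa=c_0$, a contradiction.

Say the claim holds for $x$. On the ball $B(x,\eta c_0r)$ the function $u_1$
differs from $u_1(x)$ by at most $K\eta^\beta$, by Assumption A. We now fix
$\eta$ so small that all these errors add up to at most $\kappa M/2$. We have
found a ball of radius $c_0\eta^2/\ell$ on whose intersection with $G_0$
\begin{equation}\label{gain}
|S_{2\ell+1}(z-\ell a)|\le(2-\kappa/2)A\ell^{1-\delta}+1 .
\end{equation}

\emph{Third part: the induction.} By (G3) there is an integer $L>3$ such that,
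for every $\ell$, each orbit segment of length $(L-3)\ell$ meets each ball of
radius $c_0\eta^2/\ell$. Choose
\[
A=\max\{L,4/\kappa\},\qquad 0<\delta\le\beta/2\quad\text{with}\quad
4^\delta\le1+\frac{\kappa}{8L}.
\]
The bound is trivial for $N\le L$. Let $N>L$, suppose that it holds for all
smaller lengths, and put $\ell=\lfloor N/L\rfloor\ge N/(2L)$. Given $x\in G_0$,
there is $j\in[\ell,(L-2)\ell)$ such that $z=x+ja$ satisfies \eqref{gain}. The
complement of $[j-\ell,j+\ell]$ in $[0,N)$ consists of two intervals, of
lengths $n_1,n_2\ge0$ with $n_1+n_2+2\ell<N$. By \eqref{split} and concavity,
\begin{align*}
|S_N(x)|&\le A\big(n_1^{1-\delta}+n_2^{1-\delta}+2\ell^{1-\delta}\big)
-\frac\kappa4A\ell^{1-\delta}\\
&\le AN^{1-\delta}\Big(4^\delta-\frac{\kappa}{8L}\Big)\le AN^{1-\delta}.
\qedhere
\end{align*}
\end{proof}

\begin{remark}\label{unique}
In class (S), an $f$-invariant probability on $\Lambda_f\setminus\{0\}$
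corresponds to an invariant probability of \eqref{skew}, whose projection to
$G$ must be $m$. Proposition \ref{twist} with $\omega=0$ shows that the
Birkhoff averages of each function $e\,\chi(x)$ tend to $0$ uniformly. These
functions therefore have integral zero, and the measure is $m_f$.
\end{remark}

\begin{proposition}\label{lower}
Let $J$ and $\delta$ be as in Proposition \ref{twist}. For every test
observable $\varphi$ there is $K$ such that
$\sigma_\varphi([\omega-r,\omega+r])\le Kr^{2\delta}$ for $\omega\in J$ and
$0<r\le1$. Consequently the maximal spectral type of $\HH_\eps$ vanishes on the
Borel subsets of $J$ of dimension less than $2\delta$.
\end{proposition}

\begin{proof}
Up to a bounded error, $\int_0^{1/r}e^{-i\omega t}\varphi(x,u+t)\,dt$ is a
bounded multiple of a sum of at most $1+1/(r\tau_0)$ consecutive terms
$u_j(x)$. It is therefore $O(r^{\delta-1})$, uniformly in $(x,u)$. By the
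spectral theorem,
\[
\sigma_\varphi([\omega-r,\omega+r])\le
4r^2\Big\|\int_0^{1/r}e^{-i\omega t}U_t\varphi\,dt\Big\|^2\le Kr^{2\delta}.
\]
The last assertion is the mass distribution principle, since $\delta$ does not
depend on $\varphi$.
\end{proof}

\subsection{Return times}

With $N_n$ as in Assumption D, we define the mean return time and its
fluctuation by
\[
t_n:=N_n\btau,\qquad\xi_n:=\tau_{N_n}-t_n .
\]

\begin{lemma}\label{tails}
For all $n$ and all $u>0$ we have $m\{|\xi_n|>u\}\le Ke^{-cu}$.
\end{lemma}

\begin{proof}
Write $N=N_n$ and let $0<\rho\le1/N$. Suppose first that $\|x-y\|\le K_1/N$ and
$r_N(x),r_N(y)\ge\rho$, where $K_1$ is a fixed constant. We claim that
\begin{equation}\label{close}
|\tau_i(x)-\tau_i(y)|\le K\Big(1+\log\frac1{N\rho}\Big)\qquad(0\le i\le N).
\end{equation}
By (G3), only boundedly many points $x+ja$, $0\le j<i$, lie in
$B(0,K_1/(c_*N))$. For those $j$, both $\|x+ja\|$ and $\|y+ja\|$ are in
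$[\rho,K/N]$, and we apply Assumption B. The other indices form boundedly many
intervals, and on each of them we apply Assumption A. This proves
\eqref{close}.

Now let $x,y$ be any points with $r_{2N}(x),r_{2N}(y)\ge\rho$. Choose
$0\le i<N$ with $\|x+ia-y\|\le K/N$. Then
\[
\tau_N(y)-\tau_N(x)=\big[\tau_N(y)-\tau_N(x+ia)\big]
+\big[\tau_i(x+Na)-\tau_i(x)\big].
\]
Since $\|Na\|\le K/N$, the estimate \eqref{close} applies to both brackets. By
\eqref{rN} we can fix $y$ with $r_{2N}(y)\ge c/N$. For every $\rho\le c/N$ we
then have $|\tau_N(x)-\tau_N(y)|\le K(1+\log\frac1{N\rho})$ outside a set of
points $x$ of measure at most $KN\rho$. So $\tau_N-\tau_N(y)$ has uniform
exponential tails, and its mean $t_n-\tau_N(y)$ is bounded.
\end{proof}

Fix a test observable $\varphi$ and write $C=C_\varphi$. Let $\mathsf P_n$ be
the image of the complex measure $\zeta^{N_n}\eps_{N_n}\,dm$ under the map
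$-\xi_n$. The next proposition says that near each time $t_n$ the
autocorrelation repeats its behaviour near $0$, smeared by $\mathsf P_n$.

\begin{proposition}\label{peaks}
Let $\gamma=\beta/6$. There is $K$ such that, for all $n$ and all $t\in\R$,
\[
\Big|C(t_n+t)-\int C(t+u)\,d\mathsf P_n(u)\Big|\le
K\Big(\frac{1+|t|}{p_n}\Big)^\gamma .
\]
\end{proposition}

\begin{proof}
Let $k(t):=\btau^{-1}\int w(u+t)\overline{w(u)}\,du$ and
\[
H(x,t):=\sum_{j\in\Z}\zeta^j\eps_j(x)\,k(t-\tau_j(x)).
\]
At most two terms of this sum are nonzero, so $H$ is bounded and uniformly
Lipschitz in $t$. With $N=N_n$ we have
\begin{equation}\label{coc}
C(t)=\int H(x,t)\,dm,\qquad
H(x,t_n+t)=\zeta^N\eps_N(x)H(x+Na,t-\xi_n(x)).
\end{equation}

We first record the effect of a small translation. Let $v\in G\setminus\{0\}$,
$\ell\ge1$ and $q=(\ell\|v\|)^{1/2}$. Apply Assumption A and \eqref{rN} with
$\rho=\|v\|/q$ to the orbit segment from $x-\ell a$ to $x+\ell a$. We find that,
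outside a set of points $x$ of measure at most $Kq$,
\begin{equation}\label{cont}
\eps_j(x+v)=\eps_j(x),\qquad|\tau_j(x+v)-\tau_j(x)|\le Kq^\beta
\qquad(|j|\le\ell).
\end{equation}
(If $q>c_*$ there is nothing to prove.) Only the indices $|j|\le1+L/\tau_0$
contribute to $H(\cdot,u)$ when $|u|\le L$. Hence, for $L\ge1$,
\begin{equation}\label{mod}
\int\sup_{|u|\le L}|H(x+v,u)-H(x,u)|\,dm(x)\le K(L\|v\|)^{\beta/2}.
\end{equation}

Put $\vartheta=((1+|t|)/p_n)^{1/3}$. We may assume that $\vartheta\le1$. Let
$L=(1+|t|)/\vartheta=p_n\vartheta^2$, and choose a term $p$ of the sequence
$(p_j)$ with $p\approx p_n\vartheta$. By \eqref{coc} and the invariance of $m$,
\[
C(t_n+t)=\frac{\zeta^N}{p}\sum_{i=0}^{p-1}\int\eps_N(x+ia)\,
H\big(x+Na+ia,\,t-\xi_n(x+ia)\big)\,dm .
\]
The cocycle identities give
\[
\xi_n(x+ia)-\xi_n(x)=\tau_i(x+Na)-\tau_i(x),\qquad
\frac{\eps_N(x+ia)}{\eps_N(x)}=\frac{\eps_i(x+Na)}{\eps_i(x)} .
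\]
Since $p\|Na\|\le K\vartheta$, \eqref{cont} allows us to replace $\eps_N(x+ia)$
and $\xi_n(x+ia)$ by $\eps_N(x)$ and $\xi_n(x)$, with an error
$O(\vartheta^{\beta/2})$.

Next, with the partition $(A_i)$ of (G2) associated with $p$,
\[
\frac1p\sum_{i=0}^{p-1}H(x+ia,u)-C(u)
=\sum_{i=0}^{p-1}\int_{A_i}\big[H(x+ia,u)-H(x+y,u)\big]\,dm(y).
\]
By \eqref{mod}, the supremum of the modulus of this expression over $|u|\le L$
has integral in $x$ at most $K(L/p)^{\beta/2}\le K\vartheta^{\beta/2}$. By
Lemma \ref{tails} and Markov's inequality, $m\{|t-\xi_n|>L\}\le K\vartheta$.
Altogether
\[
C(t_n+t)=\zeta^N\int\eps_N(x)\,C(t-\xi_n(x))\,dm+O(\vartheta^{\beta/2}),
\]
which is the assertion.
\end{proof}

\subsection{Singularity of the spectrum}

We set
\[
\psi_n(\omega):=\int e^{i\omega u}\,d\mathsf P_n(u)
=\zeta^{N_n}\int\eps_{N_n}e^{-i\omega\xi_n}\,dm,\qquad
D_n(\omega):=e^{i\omega t_n}-\psi_n(\omega).
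\]
By Lemma \ref{tails}, the functions $\psi_n$ are holomorphic and uniformly
bounded in a fixed strip around $\R$. On $\R$ they are bounded by $1$ and
uniformly Lipschitz. By Assumption D, $|\psi_n(0)|\ge c$. Proposition
\ref{peaks} reads
\begin{equation}\label{Dn}
\Big|\int D_n(\omega)e^{i\omega t}\,d\sigma_\varphi(\omega)\Big|\le
K\Big(\frac{1+|t|}{t_n}\Big)^\gamma .
\end{equation}
Since $t_n\approx p_n$, we may keep only the indices $n$ divisible by a large
fixed integer and relabel them, so that for some $K_1$
\begin{equation}\label{lac}
2\le t_1\le K_1,\qquad3t_n\le t_{n+1}\le K_1t_n .
\end{equation}

\begin{proposition}\label{nodecay}
If a finite positive measure $\varsigma\ne0$ is absolutely continuous with
respect to the maximal spectral type of $\HH_\eps$, then its Fourier transform
does not tend to $0$ at infinity.
\end{proposition}

\begin{proof}
Suppose that it does. The same is then true for every finite complex measure
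absolutely continuous with respect to $\varsigma$, by the density of
trigonometric polynomials in $L^1(\varsigma)$. In particular $\varsigma$ has no
atoms, and we may assume that $0\ne\varsigma\le\sigma_\varphi$ for some test
observable $\varphi$. Along a subsequence, $\psi_n$ converges locally uniformly
to an analytic function $\psi$ with $\psi(0)\ne0$. By \eqref{Dn},
$e^{i\omega t_n}\to\psi$ weakly in $L^2(\sigma_\varphi)$, hence in
$L^2(\varsigma)$. But $e^{i\omega t_n}\to0$ weakly in $L^2(\varsigma)$. So
$\varsigma$ is carried by the countable set of zeros of $\psi$, a
contradiction.
\end{proof}

\begin{proposition}\label{upper}
There is a closed discrete set $Z\subset\R$ such that, on every compact
$J\subset\R\setminus Z$, the maximal spectral type of $\HH_\eps$ is carried by
a set of dimension less than $1$.
\end{proposition}

\begin{proof}
\emph{First part: a law of large numbers.} Let $l>n$. The function
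$\overline{D_n}\,\psi_n\overline{\psi_l}$ is the Fourier transform of a complex
measure of total variation at most $2$. By Lemma \ref{tails}, the first
absolute moment of this measure is at most $Kt_n$. Integrating \eqref{Dn}, with
index $l$, against it, we get
\[
\Big|\int D_l\overline{\psi_l}\;\overline{D_n}\,\psi_n\,d\sigma_\varphi\Big|
\le K(t_n/t_l)^\gamma\le K3^{-\gamma(l-n)} .
\]
Therefore
\begin{equation}\label{var}
\int\Big|\frac1M\sum_{n=1}^MD_n\overline{\psi_n}\Big|^2d\sigma_\varphi
\le\frac KM .
\end{equation}
The functions
$\Theta_M(\omega):=\frac1M\sum_{n\le M}\psi_n(\omega)
\overline{\psi_n(\bar\omega)}$ do not depend on $\varphi$, and they are
holomorphic and uniformly bounded in a strip. Choose a sequence $M_k$ with
$\sum1/M_k<\infty$ along which they converge locally uniformly, to $\Theta$
say. Since $\Theta(0)>0$, the set $Z$ of real zeros of $\Theta$ is closed and
discrete. By \eqref{var}, for every test observable and
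$\sigma_\varphi$-almost every $\omega$,
\begin{equation}\label{lln}
\frac1{M_k}\sum_{n=1}^{M_k}e^{i\omega t_n}\overline{\psi_n(\omega)}
\longrightarrow\Theta(\omega).
\end{equation}

\emph{Second part: the size of the set of biased frequencies.} Let $J$ be
compact and disjoint from $Z$, and choose $b\in(0,1/4]$ with $\Theta\ge4b$ on
$J$. Cover $J$ by finitely many intervals $J'$, on each of which every $\psi_n$
is within $b$ of a constant $z_n$ with $|z_n|\le1$. Fix $J'$ and put
\[
Y_M(\omega):=\operatorname{Re}\sum_{n=1}^M\overline{z_n}\,e^{i\omega t_n},
\qquad E_M:=\{\omega\in J':Y_M(\omega)\ge2bM+2\}.
\]
By \eqref{lln}, the restriction of $\sigma_\varphi$ to $J\cap J'$ is carried by
$\limsup E_M$.

We estimate $E_M$ with a Riesz product. Take an integrable $\Phi\ge0$ which is
at least $1$ on the unit neighbourhood of $J'$ and whose Fourier transform is
supported in $(-1,1)$. By \eqref{lac}, every nonempty sum of distinct terms
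$\pm t_n$ has modulus at least $1$. Since $e^{by}\le e^{b^2}(1+by)$ for
$|y|\le1$,
\[
\int\Phi\,e^{bY_M}\,d\omega\le e^{b^2M}\int\Phi\prod_{n=1}^M
\big(1+b\operatorname{Re}(\overline{z_n}e^{i\omega t_n})\big)\,d\omega
=e^{b^2M}\int\Phi\,d\omega .
\]
So the set where $Y_M\ge2bM$ meets the unit neighbourhood of $J'$ in Lebesgue
measure at most $Ke^{-b^2M}$. As $|Y_M'|\le2t_M$, this set contains the
$1/t_M$-neighbourhood of $E_M$. Thus $E_M$ is covered by at most
$Kt_Me^{-b^2M}$ intervals of length $1/t_M$. Since $t_M\le K_1^M$, the set
$\limsup E_M$ has dimension at most $1-b^2/\log K_1$. This bound does not
depend on $\varphi$, so it also holds for the union of these sets over all $J'$
and all test observables.
\end{proof}

\begin{proposition}\label{low}
For small $r>0$, the restriction to $[-r,r]$ of the maximal spectral type of
$\HH_1$ is carried by a set of dimension at most $Kr^2\log(1/r)$. Moreover, it
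gives positive mass to $[-r,r]\setminus\{0\}$.
\end{proposition}

\begin{proof}
Write $\zeta^{N_n}=e^{i\theta_n}$. Since $\xi_n$ has zero mean and bounded
variance, $|\psi_n(\omega)-e^{i\theta_n}|\le K\omega^2$ with $K$ independent of
$\varphi$. By \eqref{lln}, for $\sigma_\varphi$-almost every
$\omega\in[-r,r]$,
\[
\limsup_{k\to\infty}\frac1{M_k}\sum_{n=1}^{M_k}
\big(1-\cos(\omega t_n-\theta_n)\big)\le Kr^2 .
\]
Call $n$ \emph{bad} if $\dist(\omega t_n-\theta_n,2\pi\Z)>1/K_1$. Then, for
infinitely many $M$, at most $\eta M$ indices $n\le M$ are bad, where
$\eta=Kr^2$.

We now use the counting argument of Erd\H{o}s and Kahane (see \cite{BS}). Let
$l_n$ be the integer nearest to $(\omega t_n-\theta_n)/2\pi$. By \eqref{lac},
given $l_n$ there are at most $K_1+2$ possible values of $l_{n+1}$. If neither
$n$ nor $n+1$ is bad, then $2\pi l_{n+1}$ is confined to an interval of length
$2+2/K_1<2\pi$, so only one value is possible. The number of sequences
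$(l_1,\dots,l_M)$ with at most $\eta M$ bad indices is therefore at most
\[
K(K_1+2)^{2\eta M}\sum_{i\le\eta M}\binom Mi\le Ke^{KM\eta\log(1/\eta)} .
\]
Each of them confines $\omega$ to an interval of length $2\pi/t_M\le K3^{-M}$.
This gives the bound on the dimension.

Finally, take distinct characters $\chi_k$ with $\chi_k(a)\to1$, and let
$\varphi_k\in\HH_1$ be equal to $\chi_k(x)$ for $0\le t<\tau(x)$. Then
$\|\varphi_k\|=1$ and $\|U_t\varphi_k-\varphi_k\|\to0$ for every $t$, so
$\sigma_{\varphi_k}$ converges weakly to the Dirac mass at $0$. The special
flow is ergodic, so the atom of $\sigma_{\varphi_k}$ at $0$ is
$|\btau^{-1}\int\chi_k\tau\,dm|^2$. This tends to $0$ by the Riemann--Lebesgue
lemma, which proves the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{red}, the preceding results apply to the even and to the
odd observables. Proposition \ref{lower} gives (ii) and the first assertion of
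(iv). Proposition \ref{upper} gives (iii), with $Z$ the union of the two
exceptional sets, and Proposition \ref{low} gives the rest of (iv).

By (ii), $\sigma$ has no atom outside $0$. There is no atom at $0$ for odd
observables by (iv), and none for even observables of zero mean because a
special flow over an ergodic rotation is ergodic. So $\sigma$ is continuous. In
particular $\sigma(Z)=0$, and (iii) shows that $\sigma$ is singular. The
assertion about $C_\varphi$ follows from Proposition \ref{nodecay}, because
$\sigma_\varphi$ is the sum of the power spectra of the even and odd parts of
$\varphi$.
\end{proof}

\begin{remark}
Singular spectra are often detected numerically through a power-law decay of
$\frac1t\int_0^t|C_\varphi(u)|^2du$. Decay like $t^{-\delta}$ implies that
$\sigma_\varphi$ has finite energy of every order less than $\delta$, and hence
that it vanishes on sets of dimension less than $\delta$. By (iv), no such law
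can hold asymptotically for an even observable whose power spectrum charges
$[-r,r]\setminus\{0\}$ for every $r>0$.
\end{remark}

We close with two families to which Theorem \ref{main} applies. Both are
realized by smooth flows through the usual geometric construction with a linear
saddle \cite{Ro}, for which $T(s)=-\lambda_u^{-1}\log|s|+\mathrm{const}$.

\begin{example}
Let $f(s)=\sgn(s)(|s|^\nu-b)$ on $[-b,b]$, with any $\nu>1$ and
$0<b^{\nu-1}\le2$. Here $F(s)=|s|^\nu-b$ is a full unimodal family, so every
bounded combinatorial type occurs for some $b$. For the period doubling type,
$b$ is the accumulation point of the homoclinic doubling cascade, and the
itinerary of the separatrix is of Thue--Morse type. The odd observables realize
the first mechanism of \cite{PZFK}. The even ones realize the second: they see
the dyadic adding machine, which has discrete spectrum, and yet their power
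spectra are singular continuous.
\end{example}

\begin{example}
Let $f(s)=s_+-s^2$ for $s<0$ and $f(s)=s_-+s^2$ for $s>0$. The branches neither
overlap nor leave a gap precisely when $s_-^2+s_+^2=s_+-s_-$. Along the arc of
this circle with $s_-<0<s_+$, the rotation number varies continuously and tends
to $0$ and to $1$ at the two ends. So every irrational of bounded type occurs,
including the golden mean. For these flows the return map has discrete
spectrum, while every observable of zero mean has a singular continuous power
spectrum.
\end{example}

\end{document}
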